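\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
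\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Example}[thm]{Example}
\newtheorem{Construction}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[On the birational geometry of spaces of tensors]{On the birational geometry of spaces of tensors: blow-ups of Segre varieties are not Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The construction of the space of complete collineations starts by blowing up the matrices of rank one, and all its steps are Mori dream spaces. We prove that for tensors this fails at the first step. The blow-up of projective space along the Segre variety $\P^{a-1}\times\P^{b-1}\times\P^{c-1}$ is not a Mori dream space if $c\geq 3$ and $a,b$ are large. Equivalently, the symbolic Rees algebra of the ideal of rank one tensors is not Noetherian, and this holds over every field. The bound on $c$ is sharp: for $c=2$, in characteristic zero, the blow-up is always of Fano type. More generally, we determine the rational homogeneous varieties $Y$ for which the blow-up along $\P^{a-1}\times\P^{b-1}\times Y$ is a Mori dream space for all $a$ and $b$.
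\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \textit{spaces of complete collineations and quadrics} go back to the enumerative geometry of M. Chasles and H. Schubert. I. Vainsencher \cite{Va82}, \cite{Va84} showed that they can be obtained from a projective space of matrices by blowing up the locus of rank one, and then the strict transforms of its secant varieties. Their birational geometry was studied by A. Massarenti in \cite{Ma20a}, and that of their skew-symmetric analogue in \cite{Ma20b}. These varieties, and all the intermediate blow-ups, are spherical. Hence they are \textit{Mori dream spaces} in the sense of Y. Hu and S. Keel \cite{HK00}: their Cox rings are finitely generated, and the minimal model program can be run for every divisor. The first blow-up already has a rich geometry. Its Cox ring is generated by the minors of a generic matrix and the equation of the exceptional divisor, and the walls of its Mori chamber decomposition correspond to the secant varieties of the Segre variety \cite[Sections 4 and 6]{Ma20a}.

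The aim of this paper is to decide whether this picture extends from matrices to tensors. The locus of rank one is now a Segre variety $\cS\subset\P^N$ with at least three factors. The blow-up of $\P^N$ along $\cS$ is still smooth of Picard rank two, but in general it is not spherical. If it were a Mori dream space, then finitely many polynomials would play the role of the minors: their products would span, for every $k$, the polynomials with multiplicity at least $k$ along $\cS$. We show that there is no such finite set.

\begin{thm}\label{main}
Let $\cS=\P^{n_1}\times\dots\times\P^{n_l}\subset\P^N$ be a Segre variety with $l\geq 3$ and
$$n_1\geq 179,\qquad n_2\geq 537,\qquad n_3\geq 2.$$
Over any algebraically closed field, the blow-up of $\P^N$ along $\cS$ is not a Mori dream space. Over any field, the symbolic Rees algebra $\bigoplus_{k\geq 0}\cI^{(k)}$ of the homogeneous ideal $\cI$ of $\cS$ is not Noetherian.
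\end{thm}

By a theorem of S. Okawa \cite{Ok16}, the image of a Mori dream space under a surjective morphism of normal $\mathbb Q$-factorial projective varieties is a Mori dream space. So the failure cannot be repaired by further blow-ups.

\begin{Corollary}\label{nocomplete}
For $\cS$ as in Theorem \ref{main}, no normal $\mathbb Q$-factorial projective variety with a surjective morphism onto the blow-up of $\P^N$ along $\cS$ is a Mori dream space. In particular, no space of complete tensors whose construction starts by blowing up the tensors of rank one is a Mori dream space.
\end{Corollary}

We have not tried to optimize the first two bounds in Theorem \ref{main}, but the third one is sharp. To state this, let $Y\subseteq\P^{c-1}$ be a smooth, irreducible and non-degenerate projective variety, and denote by $\cX(a,b,Y)$ the blow-up of $\P^{abc-1}$ along $\P^{a-1}\times\P^{b-1}\times Y$.

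\begin{thm}\label{general}
Let $Y$ be as above, over an algebraically closed field $K$.
\begin{enumerate}
\item If $\dim Y\geq 2$ and $H^1(Y,\cO_Y(-1))=0$, then $\cX(a,b,Y)$ is not a Mori dream space for all sufficiently large $a$ and $b$.
\item If $K$ has characteristic zero and $Y$ is a rational normal curve of degree $d\geq 1$, then $\cX(a,b,Y)$ is of Fano type, and hence a Mori dream space, for all $a$ and $b$.
\end{enumerate}
\end{thm}

The vanishing in (1) is automatic in characteristic zero by Kodaira's theorem. It also holds for Segre--Veronese varieties in any characteristic. Since the case where $Y$ is a point is the one treated in \cite{Ma20a}, we get the following classification.

\begin{Corollary}
In characteristic zero, let $Y$ be a rational homogeneous variety embedded by a complete linear system. Then $\cX(a,b,Y)$ is a Mori dream space for all $a$ and $b$ if and only if $\dim Y\leq 1$.
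\end{Corollary}

R. Cowsik asked whether the symbolic Rees algebra of a prime ideal in a polynomial ring is always Noetherian; we refer to \cite{GS21} for a survey. The first counterexample is due to P. Roberts \cite{Ro85}, and relies on the work of M. Nagata on Hilbert's fourteenth problem. S. Goto, K. Nishida and K. Watanabe \cite{GNW94} found counterexamples among monomial curves in characteristic zero, which A.-M. Castravet and J. Tevelev used to prove that $\overline M_{0,n}$ is not a Mori dream space for large $n$ \cite{CT15}. Counterexamples over finite fields were constructed by A. Sannai and H. Tanaka \cite{ST19}. On the other hand, finite generation holds for the ideals of minors of generic and Hankel matrices \cite{BC03}, \cite{Co98}, and for $GL$-invariant ideals of matrices \cite{BS26}. The ideal in Theorem \ref{main} is very close to these classical ones: it is the toric ideal generated by the $2\times 2$ minors of a generic hypermatrix \cite{Ha02}. As far as we know, it is the first example of a rational homogeneous variety, in a homogeneous embedding, whose symbolic Rees algebra is not Noetherian.

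The source of infinite generation is, as in Nagata's work, the plane blown up at nine very general points. The issue is to find this surface in the geometry of a Segre variety, which has no moduli. We first pass to invariants with respect to the first factor. This replaces $\cS$ with the locus $Z$, in a Grassmannian, of the linear spaces meeting $\P^{b-1}\times Y$. We then construct a linear space that meets $\P^{b-1}\times Y$ in finitely many points satisfying many linear relations. At the corresponding point, $Z$ has one smooth branch for each point of intersection. In some directions the branches are transversal, and this allows us to prescribe a different multiplicity along each of them. In the other directions they form an arrangement of linear subspaces, whose multiplicities detect all the $(-1)$-curves of Nagata's surface. A related passage from arrangements of subspaces to blow-ups of projective spaces at points is used for toric vector bundles in \cite{GHPS12}.

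Our argument uses two linear factors in an essential way, and it leaves the symmetric and skew-symmetric cases open.

\begin{Question}
Is the blow-up of projective space along a Veronese variety of degree at least three, or along a Grassmannian in its Pl\"ucker embedding, always a Mori dream space? What is the smallest format for which the conclusion of Theorem \ref{main} holds?
\end{Question}

\subsection*{Organization of the paper}
We work over an algebraically closed field $K$, of arbitrary characteristic except in Section \ref{curves}. We write $\P(V)$ for the space of lines in $V$, and $\widehat Y$ for the affine cone over a projective variety $Y$. In Section \ref{blowups} we describe the Cox ring and reduce the problem to a Grassmannian. In Section \ref{curves} we prove Theorem \ref{general}(2). In Section \ref{linear} we construct the special linear space, and in Section \ref{cones} we study the associated arrangement. Theorems \ref{main} and \ref{general}(1) are proved in Section \ref{cox}.

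\section{Blow-ups of Segre varieties}\label{blowups}

Let $V$ be a smooth affine variety and let $Z\subset V$ be an irreducible closed subset. For $k\in\Z$ set
$$\cI_Z^{(k)}=\{f\in K[V] : \mult_z f\geq k \text{ for all } z\in Z\},\qquad \cR(V,Z)=\bigoplus_{k\in\Z}\cI_Z^{(k)}u^k\subseteq K[V][u^{\pm1}].$$
It is enough to impose the condition on a dense open subset of $Z$. For $k>0$ the ideal $\cI_Z^{(k)}$ is the $k$-th symbolic power of the ideal of $Z$ \cite{EH79}. The algebra $\cR(V,Z)$ is generated by $u^{-1}$ and by its part of non-negative degree, which is the symbolic Rees algebra. Hence $\cR(V,Z)$ is finitely generated if and only if the symbolic Rees algebra is Noetherian.

Let $A,B,C$ be vector spaces of dimensions $a,b,c$, and set
$$V=A\otimes B\otimes C,\qquad \cS=\P(A)\times\P(B)\times Y\subseteq\P(V).$$
Assume that $\cS$ has codimension at least two. Then $\Pic(\cX(a,b,Y))$ is freely generated by the hyperplane class $H$ and the exceptional divisor $E$. The sections of $mH-kE$ are the forms of degree $m$ with multiplicity at least $k$ along $\cS$. Therefore
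$$\Cox(\cX(a,b,Y))\cong\cR(V,\widehat{\cS}),$$
and $\cX(a,b,Y)$ is a Mori dream space if and only if this algebra is finitely generated; see \cite[Proposition 2.9]{HK00}, and \cite{Ok16} for arbitrary characteristic.

\begin{Lemma}\label{retract}
Let $V'\subseteq V$ be a linear subspace and let $p:V\rightarrow V'$ be a projection. Let $\cS'\subseteq \P(V')$ be an irreducible variety such that $p(\widehat{\cS})\subseteq\widehat{\cS}'\subseteq\widehat{\cS}$. If $\cR(V,\widehat{\cS})$ is finitely generated, then so is $\cR(V',\widehat{\cS}')$.
\end{Lemma}
\begin{proof}
Multiplicities do not drop under pull-back. So restriction to $V'$ and pull-back by $p$ define homomorphisms between the two algebras. The second is a section of the first, which is therefore surjective.
\end{proof}

The lemma applies when we replace any linear factor of $\cS$ by a linear subspace, possibly by a point.

Now set $\Lambda=A^*$ and $W=B\otimes C$, so that $V=\Hom(\Lambda,W)$, and assume that $a\leq\dim W$. Let
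$$Z\subseteq\Gr(a,W)$$
be the locus of the $a$-dimensional subspaces of $W$ whose projectivization meets $\P(B)\times Y$. It is the image of a Grassmann bundle over $\P(B)\times Y$, so it is closed and irreducible.

\begin{Proposition}\label{grass}
Let $\A\subset\Gr(a,W)$ be the affine chart where a Pl\"ucker coordinate does not vanish, and assume that $\A$ meets $Z$. If $\cR(V,\widehat{\cS})$ is finitely generated, then so is $\cR(\A,Z\cap\A)$.
\end{Proposition}
\begin{proof}
The invariants of a reductive group acting on a finitely generated algebra are finitely generated, in any characteristic \cite[Theorem A.1.1]{MFK94}. So $\cR(V,\widehat{\cS})^{SL(\Lambda)}$ is finitely generated. By \cite{DP76} the ring $K[V]^{SL(\Lambda)}$ is generated by the Pl\"ucker coordinates.

Fix a basis of $\Lambda$, identify $V$ with $W^a$, and let $Y'\subseteq W$ be the cone over $\P(B)\times Y$. Then $\widehat{\cS}$ is swept out by the $GL(\Lambda)$-translates of the points $(w,0,\dots,0)$ with $w\in Y'$. If $f$ is a form of degree $m$ in the Pl\"ucker coordinates, then
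$$f(w+tT_1,tT_2,\dots,tT_a)=t^{(a-1)m}f(w+tT_1,T_2,\dots,T_a).$$
Hence $f$ has multiplicity at least $k$ along $\widehat{\cS}$ if and only if it has multiplicity at least $k-(a-1)m$ along $Y'\times W^{a-1}$. On the open set of injective maps, the projection to $\Gr(a,W)$ is smooth and sends $Y'\times W^{a-1}$ onto $Z$. So the last condition says that $f$ has multiplicity at least $k-(a-1)m$ along $Z$.

After a change of grading, $\cR(V,\widehat{\cS})^{SL(\Lambda)}$ is thus the direct sum, over $m\geq 0$ and $k\in\Z$, of the spaces of Pl\"ucker forms of degree $m$ with multiplicity at least $k$ along $Z$. Invert the Pl\"ucker coordinate that defines $\A$, placed in bidegree $(1,0)$, and take the part with $m=0$. Both operations preserve finite generation, and the result is $\cR(\A,Z\cap\A)$.
\end{proof}

\section{Products with a rational normal curve}\label{curves}

In this section $K$ has characteristic zero and $Y\subseteq\P^d$ is a rational normal curve of degree $d\geq 1$. We use coordinates $z_{l,i,j}$ on $V$, with $0\leq l\leq d$, $0\leq i<a$ and $0\leq j<b$, in which a general point of $\widehat{\cS}$ is $z_{l,i,j}=\alpha_i\beta_jt^l$. Here
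$$N+1=ab(d+1),\qquad \codim\cS=ab(d+1)-(a+b).$$

We will multiply minors taken along the diagonals of a block Hankel matrix. This device is familiar from the study of Frobenius splittings of determinantal varieties \cite{Kn09}. For $d=1$, diagonal term orders for the relevant flattenings were studied in \cite{CDS20}. For $a=b=1$, the birational models of the blow-up are the spaces of stable pairs of M. Thaddeus \cite{Th94}.

\begin{Lemma}\label{hankel}
There is a form $F$ of degree $N+1$, with multiplicity at least $\codim\cS$ along $\cS$, whose initial form for a suitable weight is the product of all the variables.
\end{Lemma}
\begin{proof}
Given $(i,j)\in\Z^2$, write $i=pa+i'$ and $j=p'b+j'$ with $0\leq i'<a$ and $0\leq j'<b$. We call the position $(i,j)$ \textit{allowed} if $0\leq p+p'\leq d$, and in this case we place there the variable $z_{p+p',i',j'}$. Two allowed positions carry the same variable exactly when they differ by a multiple of $(a,-b)$. So every variable occurs exactly once on the union of the diagonals $j-i=\nu$ with $0\leq\nu<a+b$.

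The integer $p+p'$ is non-decreasing in $i$ and in $j$, and it increases by at most two at each step along a diagonal. Hence the allowed positions on the $\nu$-th diagonal form a non-empty segment, of length $\rho_\nu$ say. Moreover, the square having this segment as its main diagonal consists of allowed positions. Let $F_\nu$ be the determinant of this square, and set $F=\prod_{\nu=0}^{a+b-1}F_\nu$. Then $\deg F=\sum\rho_\nu=N+1$.

At a general point of $\widehat{\cS}$ the entry in position $(i,j)$ is $(\alpha_{i'}t^p)(\beta_{j'}t^{p'})$. So each square has rank one there, and $F$ has multiplicity at least $\sum(\rho_\nu-1)=\codim\cS$.

Finally, give the variable in position $(i,j)$ the weight $(bi+aj)^2$, which does not depend on the chosen position. Up to a constant, the weight of a term of $F_\nu$ is $2ab\sum ij$, where the sum runs over the positions of its factors. By the rearrangement inequality, the main diagonal is the only term of maximal weight.
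\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(2)]
Set $\gamma=\codim\cS$. We may assume that $\gamma\geq 2$, since otherwise there is nothing to blow up. Let $D\subset\P^N$ be the divisor of the form $F$ in Lemma \ref{hankel}. The cone over $D$ degenerates, under a one-parameter subgroup, to the union of the coordinate hyperplanes. By semicontinuity of the log canonical threshold at the origin \cite{DK01}, and by homogeneity, the pair $(\P^N,D)$ is log canonical. In particular $\mult_{\cS}D\leq\gamma$, so equality holds.

Let $f:\cX\rightarrow\P^N$ be the blow-up and let $\widetilde D$ be the strict transform of $D$. For a rational number $0<\varepsilon<1/\gamma$ set $\Delta=(1-\varepsilon)\widetilde D+(1-\varepsilon\gamma)E$. Then
$$K_{\cX}+\Delta=f^*(K_{\P^N}+(1-\varepsilon)D)\sim_{\mathbb Q}-\varepsilon(N+1)H.$$
So $\Delta$ is effective, $(\cX,\Delta)$ is klt, and $-(K_{\cX}+\Delta)$ is nef and big. Hence $\cX$ is of Fano type, and it is a Mori dream space by \cite[Corollary 1.3.2]{BCHM10}.
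\end{proof}

\section{Linear spaces meeting a Segre variety}\label{linear}

From now on $Y\subseteq\P(C)$ satisfies the hypotheses of Theorem \ref{general}(1). Symbolic powers of a geometrically prime ideal commute with extensions of the ground field, and finite generation is preserved by such extensions. So we may assume that $K$ is uncountable. We set
$$n=c-1\geq 2,\qquad \delta=n(n+7)-(n+1),\qquad U=K^\delta,\qquad \cE=U\otimes\big((C\otimes\cO_Y)/\cO_Y(-1)\big).$$

Since $H^0(Y,\cO_Y(-1))=H^1(Y,\cO_Y(-1))=0$, we have
$$D_0:=H^0(Y,\cE)=U\otimes C.$$
Let $D_1\subseteq H^0(Y,\cE(1))$ be the image of $D_0\otimes C^*=U\otimes\End(C)$ under multiplication. As $Y$ is irreducible and non-degenerate, an endomorphism of $C$ for which all the vectors of $\widehat Y$ are eigenvectors is a scalar. So the kernel of $D_0\otimes C^*\rightarrow D_1$ is $U\otimes\id$, and $\dim D_1=\delta(c^2-1)$.

Fix an integer $r\geq h^0(Y,\cE(2))$ and set
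\begin{equation}\label{numbers}
a=r-\delta c,\qquad b_1=r-\delta(c^2-1),\qquad e=nb_1-a-\dim Y+1.
\end{equation}
Since $n\geq 2$, we can take $r$ so large that $e\geq 1$, and we do so.

\begin{Construction}\label{construction}
Choose general vectors $y_1,\dots,y_r\in\widehat Y$, and then very general linear maps
$$\ell_i:U\rightarrow y_i^\perp\subset C^*.$$
We view $\ell_i$ as a linear form on the fiber $U\otimes(C/Ky_i)$ of $\cE$. For $j=0,1,2$ we get evaluation maps
$$\ev_j:H^0(Y,\cE(j))\rightarrow K^r,\qquad \sigma\mapsto(\ell_i(\sigma(y_i)))_{i}.$$
Let $\xi\in C^*$ act on $K^r$ by $\xi\cdot x=(\xi(y_i)x_i)_i$. Then $\ev_{j+1}(\xi\sigma)=\xi\cdot\ev_j(\sigma)$.

A general pair $(y_i,\ell_i)$ imposes one condition on any given non-zero space of sections. Since $r\geq h^0(Y,\cE(2))$, the map $\ev_2$ is injective, and hence so are $\ev_1$ and $\ev_0$. Set
$$\Lambda=K^r/\ev_0(D_0),\qquad B_1=K^r/\ev_1(D_1).$$
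These spaces have dimensions $a$ and $b_1$. Denote by $\lambda_i\in\Lambda$ and $\beta_i\in B_1$ the classes of the $i$-th standard vector $\mathbf e_i$. Since $r-1\geq\dim D_0$, any $r-1$ coordinates of $\ev_0$ already give an injective map, so $\lambda_i\neq 0$.

The action of $C^*$ induces a map $\Lambda\otimes C^*\rightarrow B_1$. We regard it as a linear map
$$T_0:\Lambda\rightarrow B_1\otimes C,\qquad T_0(\lambda_i)=\beta_i\otimes y_i.$$
\end{Construction}

\begin{Proposition}\label{points}
The map $T_0$ is injective, and the scheme
$$\{([x],[y])\in\P(\Lambda)\times Y : T_0(x)\in B_1\otimes y\}$$
consists of the $r$ reduced points $([\lambda_i],[y_i])$.
\end{Proposition}
\begin{proof}
We start with an observation. Let $[y]\in Y$, and let $\xi\mapsto\sigma_\xi$ be a linear map $y^\perp\rightarrow D_1$ such that
\begin{equation}\label{koszul}
\xi\cdot\ev_1(\sigma_\eta)=\eta\cdot\ev_1(\sigma_\xi)\quad\text{for all }\xi,\eta\in y^\perp.
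\end{equation}
Then there is $\sigma\in D_0$ with $\sigma_\xi=\xi\sigma$ for all $\xi\in y^\perp$. Indeed, $\xi\sigma_\eta=\eta\sigma_\xi$ because $\ev_2$ is injective. So the quotients $\sigma_\xi/\xi$ glue to a section of $\cE$ on $Y\setminus\{[y]\}$. This section extends to $Y$, because $Y$ is smooth of dimension at least two.

Now let $x\in K^r$ be a vector whose class $\overline x$ satisfies $T_0(\overline x)\in B_1\otimes y$. This means that $\xi\cdot x=\ev_1(\sigma_\xi)$ for all $\xi\in y^\perp$, where $\sigma_\xi\in D_1$ is unique and hence linear in $\xi$. Condition (\ref{koszul}) holds, so there is $\sigma\in D_0$ such that $\xi\cdot(x-\ev_0(\sigma))=0$ for all $\xi\in y^\perp$. Therefore $\overline x=0$ if $[y]$ is none of the $[y_i]$, and $\overline x\in K\lambda_i$ if $[y]=[y_i]$. This determines the points of our scheme. Taking $[y]$ different from all the $[y_i]$, it also shows that $T_0$ is injective. In particular $\beta_i\neq 0$.

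A tangent vector at $([\lambda_i],[y_i])$ is represented by $x\in K^r$ and $z\in T_{y_i}\widehat Y$ such that
$$T_0(\overline x)\in\beta_i\otimes z+B_1\otimes y_i.$$
Thus $\xi\cdot x-\xi(z)\mathbf e_i=\ev_1(\sigma_\xi)$ for all $\xi\in y_i^\perp$. Since $y_i^\perp$ annihilates $\mathbf e_i$, condition (\ref{koszul}) holds again. We obtain $\sigma\in D_0$ with
$$\xi\cdot(x-\ev_0(\sigma))=\xi(z)\mathbf e_i\quad\text{for all }\xi\in y_i^\perp.$$
The $i$-th coordinate gives $z\in Ky_i$, and the other coordinates give $\overline x\in K\lambda_i$. So the tangent vector is zero.
\end{proof}

Set $\Theta=\Lambda\otimes C^*$. Let $M$ be the kernel of the surjection $\Theta\rightarrow B_1$ defined by $T_0$, and consider the $n$-dimensional subspaces
$$L_i=\lambda_i\otimes y_i^\perp\subseteq M.$$
The linear relations among them are exactly the ones we prescribed.

\begin{Lemma}\label{gale}
There is an exact sequence
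$$0\rightarrow U\xrightarrow{(\ell_1,\dots,\ell_r)}\bigoplus_{i=1}^r y_i^\perp\rightarrow M\rightarrow 0,$$
in which $y_i^\perp$ maps isomorphically onto $L_i$.
\end{Lemma}
\begin{proof}
Multiplication maps the exact sequence $0\rightarrow D_0\otimes C^*\rightarrow K^r\otimes C^*\rightarrow\Theta\rightarrow 0$ onto the exact sequence $0\rightarrow D_1\rightarrow K^r\rightarrow B_1\rightarrow 0$. The three kernels are $U\otimes\id$, $\bigoplus_i\mathbf e_i\otimes y_i^\perp$ and $M$. The element $v\otimes\id$ is sent to $\sum_i\mathbf e_i\otimes\ell_i(v)$. We conclude by the snake lemma.
\end{proof}

Despite these relations, the $r$ points impose independent conditions on the deformations of $T_0$ inside $B_1\otimes C$.

\begin{Proposition}\label{independent}
The linear map
$$\Hom(\Lambda,B_1\otimes C)\rightarrow\bigoplus_{i=1}^r\frac{B_1\otimes C}{T_0(\Lambda)+B_1\otimes y_i},\qquad \dot T\mapsto(\dot T(\lambda_i))_i,$$
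is surjective.
\end{Proposition}
\begin{proof}
Identify $\Hom(\Lambda,B_1\otimes C)$ with $\Hom(\Theta,B_1)$, and $(B_1\otimes C)/(B_1\otimes y_i)$ with $\Hom(y_i^\perp,B_1)$. By Lemma \ref{gale}, the image of $\Hom(\Theta,B_1)$ in $\bigoplus_i\Hom(y_i^\perp,B_1)$ is the kernel of
$$\Phi:\bigoplus_{i=1}^r\Hom(y_i^\perp,B_1)\rightarrow\Hom(U,B_1),\qquad(\theta_i)\mapsto\sum_i\theta_i\circ\ell_i.$$
So it suffices to show that $\Phi$ remains surjective on the sum of the images of $T_0(\Lambda)$ in the $r$ summands.

The vector $T_0(\lambda_j)$, placed in the $i$-th summand, is sent to the map $v\mapsto\ell_i(v)(y_j)\beta_j$. Since $\ev_0$ is injective, the $\ell_i$ span $(U\otimes C)^*$. Hence, for a fixed $j$, the linear forms $v\mapsto\ell_i(v)(y_j)$ span $U^*$. As the $\beta_j$ span $B_1$, we are done.
\end{proof}

\section{Cones of multiplicities}\label{cones}

Choose a partition
$$\{1,\dots,r\}=I_1\sqcup I_2\sqcup J,\qquad |I_1|=9,\qquad |I_2|=n-2,$$
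and set $I=I_1\cup I_2$. The map $U\rightarrow\bigoplus_{i\in I}y_i^\perp$ is very general, and in particular injective. By Lemma \ref{gale} the sum $L_J=\sum_{j\in J}L_j$ is direct, and
$$\overline M:=M/L_J\cong\Big(\bigoplus_{i\in I}y_i^\perp\Big)\Big/U$$
has dimension $n(n+7)-\delta=n+1$. Choosing the subspace $U$ amounts to choosing a surjection $\bigoplus_{i\in I}y_i^\perp\rightarrow K^{n+1}$ up to a change of basis. Therefore the images $\overline L_i$ of the $L_i$, for $i\in I$, are $n+7$ very general hyperplanes of $\overline M$.

Set $M'=\bigcap_{i\in I_2}\overline L_i$, with $M'=\overline M$ if $n=2$. This space has dimension three. The planes $L_i'=\overline L_i\cap M'$, for $i\in I_1$, define nine very general points of $\P(M'^*)\cong\P^2$. A form in $\Sym M'$ has multiplicity at least $k$ at the $i$-th point if and only if it lies in the ideal $(L_i')^k$.

Let $\Sigma$ be the blow-up of $\P^2$ at these nine points, with exceptional curves $E_i$, and let $h$ be the class of a line. By a theorem of Nagata \cite{Na60}, valid in any characteristic, $\Sigma$ contains infinitely many $(-1)$-curves.

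Now let $B_2$ be a vector space of dimension
\begin{equation}\label{q}
q=\dim L_J+1=n(r-n-7)+1.
\end{equation}
We denote by $s$ a point of $\Hom(\Theta,B_2)$ and by $K[s]$ the coordinate ring of this space. Let $\fa_i\subset K[s]$ be the ideal of the linear subspace $\{s : s(L_i)=0\}$. Powers of an ideal with non-positive exponent are understood to be the unit ideal.

\begin{Definition}
A vector $(m;k_1,\dots,k_r)\in\Z^{r+1}$ is \textit{admissible} if there is a non-zero $SL(B_2)$-invariant form of degree $qm$ in $\fa_1^{k_1}\cap\dots\cap\fa_r^{k_r}$.
\end{Definition}

The next result locates the effective divisors of $\Sigma$ on a face of the cone spanned by the admissible vectors.

\begin{Proposition}\label{face}
Let $(m;k_1,\dots,k_r)$ be admissible.
\begin{enumerate}
\item We have $k_j\leq nm$ for all $j\in J$.
\item If $k_j=nm$ for all $j\in J$, then $k_i\leq m$ for all $i\in I_2$.
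\item If moreover $k_i=m$ for all $i\in I_2$, then the class $mh-\sum_{i\in I_1}k_iE_i$ is effective on $\Sigma$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $g$ be a form as in the definition. Choose bases of the $L_j$ for $j\in J$, call their union $v_1,\dots,v_{q-1}$, and complete it to a basis of $\Theta$. Then $s$ is a matrix with $q$ rows, and $g$ is a form of degree $m$ in its maximal minors \cite{DP76}. Each minor has degree at most $n$ in the columns corresponding to $L_j$. On the other hand, each monomial of $g$ has degree at least $k_j$ in these columns. This proves (1).

Assume that $k_j=nm$ for all $j\in J$. Then $g$ is homogeneous of the largest possible degree in the columns of each $L_j$. So it is a form in those minors that involve all of $v_1,\dots,v_{q-1}$. In other words $g=F(\varphi(s))$, where $F\in\Sym^m(\Theta/L_J)$ and $\varphi(s)\in(\Theta/L_J)^*$ is defined by
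\begin{equation}\label{phi}
\varphi(s)(w)=\det\big(s(v_1),\dots,s(v_{q-1}),s(w)\big).
\end{equation}

We claim that $F\in(\overline L_i)^{k_i}$ for all $i\in I$. Since $L_i\cap L_J=0$, there is a projection $p:\Theta\rightarrow L_J$ with $p(L_i)=0$. Identify $B_2$ with $L_J\oplus K$, and consider the affine map
$$(\Theta/L_J)^*\rightarrow\Hom(\Theta,B_2),\qquad \psi\mapsto(p,\psi).$$
It pulls $g$ back to a non-zero multiple of $F$, and it pulls $\fa_i$ back to the ideal $(\overline L_i)$. The claim follows.

Choose a complement of $\overline M$ in $\Theta/L_J$, and expand $F$ as a polynomial in a basis of this complement, with coefficients in $\Sym\overline M$. Each coefficient lies in all the ideals $(\overline L_i)^{k_i}$. Multiplying a non-zero coefficient by a power of a linear form, we get a non-zero $F'\in\Sym^m\overline M$ that lies in $(\overline L_i)^{k_i}$ for all $i\in I$. This proves (2).

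If $k_i=m$ for all $i\in I_2$, then $F'\in\Sym^m\overline L_i$ for these $i$, so $F'\in\Sym^mM'$. For $i\in I_1$, apply a projection $\overline M\rightarrow M'$ that maps $\overline L_i$ onto $L_i'$. This gives $F'\in(L_i')^{k_i}$, and proves (3).
\end{proof}

\section{On the Cox ring}\label{cox}

We now take $A=\Lambda^*$ and $B=B_1\oplus B_2$, so that $b=b_1+q$. Choose a linear map $\pi:B_1\otimes C\rightarrow\Lambda$ with $\pi\circ T_0=\id$, and set
$$\A_1=\{T\in\Hom(\Lambda,B_1\otimes C) : \pi\circ T=\id\},\qquad \A=\A_1\times\Hom(\Theta,B_2).$$
Since $\Hom(\Theta,B_2)=\Hom(\Lambda,B_2\otimes C)$, we may associate with $(T,s)$ the image of $T+s$. This identifies $\A$ with a chart of $\Gr(a,B\otimes C)$ as in Proposition \ref{grass}. The chart meets $Z$, for instance at $(T_0,0)$.

\subsection*{Branches}
Consider the incidence variety
$$\cW=\{(T,[x],[y])\in\A_1\times\P(\Lambda)\times Y : T(x)\in B_1\otimes y\}.$$
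It is proper over $\A_1$. It is also an open subset of a Grassmann bundle over $\P(B_1)\times Y$, so it is smooth, of dimension
$$(b_1-1+\dim Y)+(a-1)(cb_1-a)=\dim\A_1-e.$$
A point $(T,s)$ lies in $Z$ if and only if
\begin{equation}\label{zeq}
s(x\otimes y^\perp)=0\quad\text{for some }(T,[x],[y])\in\cW.
\end{equation}

Let $(\cO,\fm)$ be the completed local ring of $\A_1$ at $T_0$. By Proposition \ref{points}, the base change of $\cW$ to $\cO$ is finite over $\Spec\cO$, and it is a disjoint union of $r$ local schemes, each with closed fiber $\Spec K$. By Nakayama's lemma each of them embeds in $\Spec\cO$, as a regular closed subscheme $\cW_i$ of codimension $e$. The tangent space of $\cW_i$ is defined by the condition
$$\dot T(\lambda_i)\in T_0(\Lambda)+B_1\otimes y_i+\beta_i\otimes T_{y_i}\widehat Y.$$
By Proposition \ref{independent} the conormal spaces of the $\cW_i$ are linearly independent. So we may write
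$$\cO=K[[z_1,\dots,z_\nu]],$$
in such a way that the ideal of $\cW_i$ is generated by a set $\tau_i$ of $e\geq 1$ variables, and the sets $\tau_1,\dots,\tau_r$ are pairwise disjoint. For a monomial $z^\alpha$, we denote by $|\alpha|_i$ its degree in the variables of $\tau_i$.

The universal map $T$ defines a surjection $\Theta\otimes\cO\rightarrow B_1\otimes\cO$. Its kernel $\mathbf M$ is a direct summand that reduces to $M$ modulo $\fm$. Over $\cW_i$ we have the universal point $([x],[y])$, and $x\otimes y^\perp$ is a direct summand of $\mathbf M/(\tau_i)\mathbf M$ of rank $n$. Lift it to a direct summand $\mathbf L_i\subseteq\mathbf M$, which reduces to $L_i$ modulo $\fm$. Let
$$\fp_i\subset\cO[s]:=\cO\otimes_K K[s]$$
be the prime ideal generated by $\tau_i$ and by the coordinates of the vectors $s(v)$ with $v\in\mathbf L_i$.

\begin{Lemma}\label{basechange}
We have
$$\cR(\A,Z\cap\A)\otimes_{K[\A_1]}\cO=\bigoplus_{k\in\Z}\big(\fp_1^k\cap\dots\cap\fp_r^k\big)u^k.$$
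\end{Lemma}
\begin{proof}
Let $\fp$ be the ideal of $Z\cap\A$. The homomorphism $K[\A]\rightarrow\cO[s]$ is flat with geometrically regular fibers, so $\fp\cO[s]$ is a radical ideal. By (\ref{zeq}) it equals $\bigcap_i\fp_i$. There are no inclusions among the $\fp_i$, because $\fp_i\cap\cO=(\tau_i)$.

Let $k>0$. By flatness, $\fp^{(k)}\cO[s]$ has the same associated primes as $\fp\cO[s]$, and its localization at $\fp_i$ is generated by $\fp_i^k$. Hence $\fp^{(k)}\cO[s]=\bigcap_i\fp_i^{(k)}$. Finally $\fp_i^{(k)}=\fp_i^k$, since $\fp_i$ is a prime ideal generated by a regular sequence.
\end{proof}

For $m\geq 0$ and $k\in\Z$, let $\mathcal A_{m,k}$ be the set of the $SL(B_2)$-invariant elements of $\bigcap_i\fp_i^k$ that are homogeneous of degree $qm$ in $s$. The group $GL(B_2)$ preserves $Z\cap\A$ and acts trivially on $\A_1$, and taking invariants commutes with flat base change. So Lemma \ref{basechange} yields
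\begin{equation}\label{algebra}
\mathcal A:=\bigoplus_{m,k}\mathcal A_{m,k}\cong\cR(\A,Z\cap\A)^{SL(B_2)}\otimes_{K[\A_1]}\cO.
\end{equation}

\subsection*{Newton polyhedra}
Write a non-zero element $f\in\mathcal A_{m,k}$ as $f=\sum_\alpha z^\alpha f_\alpha$, with $f_\alpha\in K[s]$. Its \textit{support} is the set of the exponents $\alpha$ such that $f_\alpha\neq 0$. Its \textit{Newton polyhedron} is the sum of $\mathbb R_{\geq 0}^\nu$ and the convex hull of the support. By Dickson's lemma this is a polyhedron. Its vertices lie in the support, and each vertex is the unique point of minimum of a linear function with positive coefficients. We set
$$\gamma(m,k,\alpha)=(m;\,k-|\alpha|_1,\dots,k-|\alpha|_r).$$
This vector depends linearly on $(m,k,\alpha)$.

\begin{Lemma}\label{vertex}
If $\alpha$ is a vertex of the Newton polyhedron of $f\in\mathcal A_{m,k}$, then $\gamma(m,k,\alpha)$ is admissible.
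\end{Lemma}
\begin{proof}
The coefficient $f_\alpha$ is a non-zero $SL(B_2)$-invariant form of degree $qm$. Fix an index $i$. There is an automorphism of $\Theta\otimes\cO$, congruent to the identity modulo $\fm$, that carries $L_i\otimes\cO$ onto $\mathbf L_i$. It induces an $\cO$-linear change of the variables $s$, also congruent to the identity modulo $\fm$, which transforms $\fp_i$ into the ideal $(\tau_i)+\fa_i\cO[s]$.

Choose positive weights for the variables $z$ such that $\alpha$ is the only exponent of minimal weight in the support of $f$. The change of variables modifies each term $z^\beta f_\beta$ by terms of strictly larger weight. So it does not alter the coefficient of $z^\alpha$. In any element of $((\tau_i)+\fa_i\cO[s])^k$, the coefficient of $z^\alpha$ lies in $\fa_i^{k-|\alpha|_i}$. Hence $f_\alpha\in\fa_i^{k-|\alpha|_i}$ for every $i$.
\end{proof}

In the opposite direction, the $(-1)$-curves of $\Sigma$ lift to elements of $\mathcal A$. Let $\Gamma\sim mh-\sum_{i\in I_1}\mu_iE_i$ be a $(-1)$-curve with $m\geq 1$, so that $0\leq\mu_i\leq m$. Define $\gamma_\Gamma=(m;k_1,\dots,k_r)$ by
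$$k_i=\mu_i\ \text{ for } i\in I_1,\qquad k_i=m\ \text{ for } i\in I_2,\qquad k_j=nm\ \text{ for } j\in J.$$

\begin{Lemma}\label{lift}
There are an element $f\in\mathcal A_{m,nm}$ and an exponent $\alpha$ in its support such that $\gamma(m,nm,\alpha)=\gamma_\Gamma$.
\end{Lemma}
\begin{proof}
The modules $\mathbf L_i\subseteq\mathbf M$ satisfy, modulo $\fm$, the transversality properties used in Section \ref{cones}. Hence $\mathbf L_J=\bigoplus_{j\in J}\mathbf L_j$ is a direct summand of $\mathbf M$. Repeating in $\mathbf M/\mathbf L_J$ the definitions of $M'$ and $L_i'$, we obtain a direct summand $\mathbf M'$ of rank three and direct summands $\mathbf L_i'\subset\mathbf M'$ of rank two, for $i\in I_1$. They reduce to $M'$ and $L_i'$ modulo $\fm$.

Consider the homomorphism of free $\cO$-modules
$$\Sym^m\mathbf M'\rightarrow\bigoplus_{i\in I_1}\big(\Sym\mathbf M'/(\mathbf L_i')^{\mu_i}\big)_m.$$
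Since $\cO_\Gamma(\Gamma)\cong\cO_{\P^1}(-1)$, we have $H^1(\Sigma,\cO_\Sigma(\Gamma))=0$. This says that our homomorphism is surjective modulo $\fm$. So it is a split surjection, and the equation $F\in\Sym^mM'$ of $\Gamma$ lifts to an element $\mathbf F$ of its kernel.

Define $\boldsymbol\varphi(s)$ by formula (\ref{phi}), using bases of the $\mathbf L_j$, and set $G=\mathbf F(\boldsymbol\varphi(s))$. This is an $SL(B_2)$-invariant form of degree $qm$. Its reduction modulo $\fm$ is $F(\varphi(s))$, which is not zero because $\varphi$ is surjective.

For every $w\in\mathbf M$ and $j\in J$, the determinant $\boldsymbol\varphi(s)(w)$ lies in $\fp_j^n$. For $i\in I$ and $w\in\mathbf L_i+\mathbf L_J$, it lies in $\fp_i$. Therefore $G\in\fp_i^{k_i}$ for all $i=1,\dots,r$. Choose a variable $t_i\in\tau_i$ for each $i$, and set
$$z^\alpha=\prod_{i=1}^rt_i^{\,nm-k_i},\qquad f=z^\alpha G.$$
Then $f\in\mathcal A_{m,nm}$, the exponent $\alpha$ lies in the support of $f$, and $\gamma(m,nm,\alpha)=\gamma_\Gamma$.
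\end{proof}

\begin{thm}\label{notfg}
Let $a$ and $b=b_1+q$ be as in (\ref{numbers}) and (\ref{q}). Then $\Cox(\cX(a,b,Y))$ is not finitely generated.
\end{thm}
\begin{proof}
Assume that it is. By Proposition \ref{grass} the algebra $\cR(\A,Z\cap\A)$ is finitely generated, and so is its algebra of $SL(B_2)$-invariants. By (\ref{algebra}), the $\cO$-algebra $\mathcal A$ is generated by finitely many non-zero elements $f_l\in\mathcal A_{m_l,\kappa_l}$.

Let $\mathcal G\subset\Z^{r+1}$ be the finite set consisting of the vectors $\gamma(m_l,\kappa_l,\alpha)$, where $\alpha$ is a vertex of the Newton polyhedron of $f_l$, together with the $r$ vectors $(0;-\mathbf e_i)$. The former are admissible by Lemma \ref{vertex}. The latter are admissible too, as the constant form $1$ shows. Let $\mathcal K$ be the convex cone generated by $\mathcal G$.

We claim that $\gamma(m,k,\alpha)\in\mathcal K$ for every $f\in\mathcal A_{m,k}$ and every $\alpha$ in the support of $f$. This holds for the $f_l$, because each point of a Newton polyhedron is the sum of a convex combination of vertices and a vector with non-negative entries. It also holds for the elements of $\cO$. The support of a sum is contained in the union of the supports, and the support of a product is contained in their sum. The claim follows by linearity of $\gamma$.

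Let $\mathcal G_0\subseteq\mathcal G$ be the set of the vectors that satisfy $k_j=nm$ for all $j\in J$ and $k_i=m$ for all $i\in I_2$. By Proposition \ref{face}(3), for each vector in $\mathcal G_0$ we can fix an effective divisor on $\Sigma$ of class $mh-\sum_{i\in I_1}k_iE_i$. Call these divisors $\Delta_1,\dots,\Delta_p$.

Now let $\Gamma\subset\Sigma$ be a $(-1)$-curve different from the $E_i$. By Lemma \ref{lift} and the claim, $\gamma_\Gamma$ is a linear combination with positive coefficients of some elements of $\mathcal G$. By Proposition \ref{face}(1), all these elements satisfy $k_j=nm$ for $j\in J$. Then, by Proposition \ref{face}(2), they all lie in $\mathcal G_0$. So $\Gamma$ is numerically equivalent to a non-negative combination of $\Delta_1,\dots,\Delta_p$. Since $\Gamma^2<0$, the curve $\Gamma$ is a component of one of these divisors. Hence $\Sigma$ contains only finitely many $(-1)$-curves, a contradiction.
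\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(1)]
By Lemma \ref{retract}, the conclusion of Theorem \ref{notfg} remains true for all larger values of $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Y=\P^2$ and $c=3$. Then $n=2$, $\delta=15$ and $\cE=T_{\P^2}(-1)^{\oplus 15}$. The Euler sequence gives $h^0(\P^2,T_{\P^2}(1))=3\cdot 6-3=15$, so $h^0(\P^2,\cE(2))=225$. For $r=225$, formulas (\ref{numbers}) and (\ref{q}) give
$$a=180,\qquad b_1=105,\qquad e=29,\qquad q=433,\qquad b=538.$$
By Theorem \ref{notfg}, the symbolic Rees algebra of $\P^{179}\times\P^{537}\times\P^2$ is not Noetherian over any uncountable algebraically closed field. By Lemma \ref{retract}, the same holds for every Segre variety in the statement.

Any field can be embedded in an uncountable algebraically closed one. As observed in Section \ref{linear}, finite generation is preserved by such an extension. So the symbolic Rees algebra is not Noetherian over any field. The statement on the blow-up follows from the description of its Cox ring in Section \ref{blowups}.
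\end{proof}

\begin{Remark}
The hypothesis $\dim Y\geq 2$ enters through the extension of $\sigma$ across the point $[y]$ in the proof of Proposition \ref{points}. Theorem \ref{general}(2) shows that it cannot be dropped. Note also that the nine very general points are not part of the data defining $\cS$. They are moduli of the point $T_0$ of the Grassmannian. This is why Theorem \ref{main} holds over $\overline{\mathbb F}_p$, although there are no very general points over this field.
\end{Remark}

\begin{thebibliography}{GHPS12}

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BS26]{BS26} S. Bisui, A. Seceleanu, \emph{Symbolic powers and asymptotic invariants of GL-invariant ideals}, arXiv:2609.03131.

\bibitem[BC03]{BC03} W. Bruns, A. Conca, \emph{Gr\"obner bases and determinantal ideals}, in: Commutative Algebra, Singularities and Computer Algebra, Kluwer, 2003, 9--66.

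\bibitem[CT15]{CT15} A.-M. Castravet, J. Tevelev, \emph{$\overline M_{0,n}$ is not a Mori dream space}, Duke Math. J. \textbf{164} (2015), 1641--1667.

\bibitem[Co98]{Co98} A. Conca, \emph{Straightening law and powers of determinantal ideals of Hankel matrices}, Adv. Math. \textbf{138} (1998), 263--292.

\bibitem[CDS20]{CDS20} A. Conca, E. De Negri, \v Z. Stojanac, \emph{A characteristic free approach to secant varieties of triple Segre products}, arXiv:1910.08733.

\bibitem[DP76]{DP76} C. De Concini, C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976), 330--354.

\bibitem[DK01]{DK01} J.-P. Demailly, J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001), 525--556.

\bibitem[EH79]{EH79} D. Eisenbud, M. Hochster, \emph{A Nullstellensatz with nilpotents and Zariski's main lemma on holomorphic functions}, J. Algebra \textbf{58} (1979), 157--161.

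\bibitem[GHPS12]{GHPS12} J. L. Gonz\'alez, M. Hering, S. Payne, H. S\"u\ss, \emph{Cox rings and pseudoeffective cones of projectivized toric vector bundles}, Algebra Number Theory \textbf{6} (2012), 995--1017.

\bibitem[GNW94]{GNW94} S. Goto, K. Nishida, K. Watanabe, \emph{Non-Cohen--Macaulay symbolic blow-ups for space monomial curves and counterexamples to Cowsik's question}, Proc. Amer. Math. Soc. \textbf{120} (1994), 383--392.

\bibitem[GS21]{GS21} E. Grifo, A. Seceleanu, \emph{Symbolic Rees algebras}, arXiv:2012.01617.

\bibitem[Ha02]{Ha02} H. T. H\`a, \emph{Box-shaped matrices and the defining ideal of certain blowup surfaces}, J. Pure Appl. Algebra \textbf{167} (2002), 203--224.

\bibitem[HK00]{HK00} Y. Hu, S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[Kn09]{Kn09} A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

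\bibitem[Ma20a]{Ma20a} A. Massarenti, \emph{On the birational geometry of spaces of complete forms I: collineations and quadrics}, Proc. Lond. Math. Soc. \textbf{121} (2020), 1579--1618.

\bibitem[Ma20b]{Ma20b} A. Massarenti, \emph{On the birational geometry of spaces of complete forms II: skew-forms}, J. Algebra \textbf{546} (2020), 178--200.

\bibitem[MFK94]{MFK94} D. Mumford, J. Fogarty, F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[Na60]{Na60} M. Nagata, \emph{On rational surfaces II}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{33} (1960), 271--293.

\bibitem[Ok16]{Ok16} S. Okawa, \emph{On images of Mori dream spaces}, Math. Ann. \textbf{364} (2016), 1315--1342.

\bibitem[Ro85]{Ro85} P. Roberts, \emph{A prime ideal in a polynomial ring whose symbolic blow-up is not Noetherian}, Proc. Amer. Math. Soc. \textbf{94} (1985), 589--592.

\bibitem[ST19]{ST19} A. Sannai, H. Tanaka, \emph{Infinitely generated symbolic Rees algebras over finite fields}, Algebra Number Theory \textbf{13} (2019), 1879--1891.

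\bibitem[Th94]{Th94} M. Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. \textbf{117} (1994), 317--353.

\bibitem[Va82]{Va82} I. Vainsencher, \emph{Schubert calculus for complete quadrics}, in: Enumerative geometry and classical algebraic geometry, Progr. Math. \textbf{24}, Birkh\"auser, 1982, 199--235.

\bibitem[Va84]{Va84} I. Vainsencher, \emph{Complete collineations and blowing up determinantal ideals}, Math. Ann. \textbf{267} (1984), 417--432.

\end{thebibliography}

\end{document}
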